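\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\title{Multilinear gauge operators and their singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an arbitrary gauge function $g$ we determine all gauge operators, with any number of arguments and variables, away from the critical points of $g$. They are generated by one closed formula. A Hirota operator has a holomorphic gauge deformation at a Morse critical point exactly when it is harmonic for the Hessian. For bilinear operators in one variable, the pole forced by a degenerate critical point is governed by a Fermat curve. We find its order up to a bounded term in all cases, and exactly, for operators of large order, when the degree of the curve is at most $4$ or prime to $6$.
\end{abstract}

\section{Introduction}

We study $N$-linear differential operators ($N\ge2$) in $d$ variables,
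\begin{equation}
B(f_1,\dots,f_N)=\sum_\alpha a_\alpha(x)\,\partial^{\alpha_1}f_1\cdots\partial^{\alpha_N}f_N ,
\end{equation}
such that, for a given $g=e^H$ and a given multiplier $M(x)$,
\begin{equation}\label{gp}
B(gf_1,\dots,gf_N)=M\,B(f_1,\dots,f_N).
\end{equation}
Unless stated otherwise, functions are holomorphic on a domain in $\mathbb C^d$. The order of $B$ counts all derivatives together, and the terms of top order form its principal part. Solutions with $M=g^N$ are called \emph{gauge operators}.

For exponential gauges, Grammaticos, Ramani and Hietarinta \cite{GRH} showed that (\ref{gp}) leads to the Hirota operators (see also \cite{INP}). These are
\begin{equation}\label{hir}
P(D)(f_1,\dots,f_N)=P(\partial_u)F\big|_{u=0},\qquad F=\prod_{j=1}^N f_j(x+u_j),\qquad u_1+\dots+u_N=0,
\end{equation}
where $P$ is a polynomial in $(N-1)d$ variables.

General $g$ was introduced by Noshchenko \cite{N}, for $N=2$, $d=1$ and $H=x+O(\hbar)$. From symbolic computations up to order $8$ he proposed two general formulas, whose coefficients were found only in low orders. He also pointed to possible obstacles in the multilinear, multidimensional case. We know of no later work on general $g$.

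Our results are as follows.
\begin{itemize}
\item Thm.1 solves (\ref{gp}) for all $N$, $d$ and $M$ at noncritical points. This covers the whole perturbative setting of \cite{N}.
\item Thm.2 gives every coefficient for $N=2$, $d=1$. It shows that both theorems of \cite{N} need correction at order $6$.
\item Thm.3 identifies the exact obstacle at Morse critical points, for all $N$ and $d$, locally and globally.
\item Thm.4 treats zeros, poles and critical points of any multiplicity for $N=2$, $d=1$.
\end{itemize}

\section{$q$-exponential case}

We begin with the example of \cite[\S2]{N}. Let $g=e_q^x$ and $q=e^\hbar$. Then $H=x+S(x)$, where
\begin{equation}
S(x)=\sum_{k\ge2}\frac{(1-q)^k}{k(1-q^k)}x^k=-\frac{x^2}{4}\hbar+\frac{x^3}{9}\hbar^2+\Big(\frac{x^2}{48}-\frac{x^4}{16}\Big)\hbar^3+\dots
\end{equation}
Put $Q_k=f_1f_2^{(k)}-f_2f_1^{(k)}$. The problem is to find a solution $Q_1+\sum_{i\ge1}\sigma_i\hbar^i$ of (\ref{gp}) with $M=e^{2x}$, each $\sigma_i$ being a finite combination of $Q_2,Q_3,\dots$. Five terms are tabulated in \cite{N}. The whole series is
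\begin{equation}\label{qsol}
\frac{f_1(x)f_2(x+\delta)-f_2(x)f_1(x+\delta)}{\delta}=\sum_{k\ge1}\frac{\delta^{k-1}}{k!}Q_k,\qquad
\delta=\sum_{r\ge1}\frac{(-1)^r}{r!}\,\partial_t^{r-1}\big(S(x)+S(t)\big)^r\Big|_{t=x}.
\end{equation}
Indeed, Lagrange inversion gives $\delta=-S(x)-S(x+\delta)$. This says $g(x)g(x+\delta)=e^{2x}$, and (\ref{gp}) follows. From
$\delta=\frac{x^2}{2}\hbar+\frac{x^3}{36}\hbar^2+\frac{x^2(5x^2-6)}{144}\hbar^3+\dots$ we recover
\begin{center}
\begin{tabular}{r|l}
$\sigma_1$ & $\frac14x^2Q_2$\\[2pt]
$\sigma_2$ & $\frac1{72}x^3Q_2+\frac1{24}x^4Q_3$\\[2pt]
$\sigma_3$ & $\frac1{288}x^2(5x^2-6)Q_2+\frac1{216}x^5Q_3+\frac1{192}x^6Q_4$
\end{tabular}
\end{center}
So the operator evaluates its arguments on a level set of $g(x_1)g(x_2)$. We shall see that all solutions of (\ref{gp}) are supported on such level sets.

The expansion in $\hbar$ hides the singularities of the problem. For a number $0<q<1$ we have $e_q^x=\prod_{k\ge0}(1-x/z_k)^{-1}$ with $z_k=q^{-k}/(1-q)$, so $H'=\sum_k(z_k-x)^{-1}$. This function is non-real off the real axis and positive for $x<z_0$. Between consecutive poles it runs from $-\infty$ to $+\infty$ with positive derivative. Hence $g$ has one nondegenerate critical point in each interval $(z_k,z_{k+1})$, and no others. By Thm.4 below, a meromorphic gauge operator $D^n+\dots$ has a pole of order at least $\lfloor n/2\rfloor$ at each of these points and at each $z_k$, and this bound is sharp.

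\section{Gauge operators $P_{(g)}$}

Regard $B$ as a functional $B[\,\cdot\,]$ on power series in $w_1,\dots,w_N\in\mathbb C^d$, linear over functions of $x$, by the rule
\[
B(f_1,\dots,f_N)=B\Big[\prod_j f_j(x+w_j)\Big].
\]
If $B$ has order $n$, its principal part is its restriction to forms of degree $n$. We write $w_j=v+u_j$ with $\sum u_j=0$.

\medskip
\textbf{Lemma 1.} \emph{If $M\not\equiv g^N$, then (\ref{gp}) forces $B=0$. Further, $B$ is a gauge operator if and only if it kills all multiples of}
\begin{equation}
\Phi=\frac1N\sum_jH(x+w_j)-H(x),
\end{equation}
\emph{that is, if and only if}
\begin{equation}\label{inf}
\frac1N\sum_jB(f_1,\dots,Hf_j,\dots,f_N)=H\,B(f_1,\dots,f_N).
\end{equation}

\emph{Proof.} Condition (\ref{gp}) says that $B$ kills all multiples of the series $\prod_jg(x+w_j)-M(x)$. Where $g^N\ne M$ this series is invertible, so $B$ vanishes there, and hence everywhere. For $M=g^N$ the series is $g^N(e^{N\Phi}-1)$, which is $\Phi$ times an invertible series. \hfill$\square$

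\medskip
Let $\nabla$ be any vector field in $x$ with $\nabla H=1$. For example, $\nabla=H_1^{-1}\partial_1$ will do where $H_1\neq0$; here $H_i=\partial_iH$. Put
\[
E(x,u)=\frac1N\sum_jH(x+u_j)-H(x)=O(u^2).
\]

\textbf{Thm.1} \emph{(a) For every polynomial $P$, with $F$ as in (\ref{hir}), the finite sum}
\begin{equation}\label{main}
\boxed{P_{(g)}(f_1,\dots,f_N)=P(\partial_u)\Big(F+\sum_{r\ge1}\frac{(-1)^r}{r!}\,\nabla^{r-1}\big(E^r\,\nabla F\big)\Big)\Big|_{u=0}}
\end{equation}
\emph{is a gauge operator. It has the same principal part as $P(D)$, and equals $P(D)$ if $H$ is linear.}

\emph{(b) Suppose $H_1$ has no zeros, and put $\nabla_i=\partial_i-(H_i/H_1)\partial_1$. The operators}
\begin{equation}\label{basis}
\nabla_2^{\beta_2}\cdots\nabla_d^{\beta_d}\circ P_{(g)},\qquad P\ \text{a monomial},
\end{equation}
\emph{with $|\beta|+\deg P\le n$ form a basis, over functions of $x$, of the gauge operators of order at most $n$. The rank is $\binom{n+Nd-1}{n}$.}

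\emph{(c) Let $H=x_1+O(\hbar)$, $M$ and $B$ be power series in $\hbar$, each coefficient of $B$ having finite order. If $M\not\equiv g^N \bmod\hbar$, then (\ref{gp}) has only the zero solution. This applies to $M=g^{N+s}$ for every $s\neq0$. Otherwise define $\tilde x=(x_1+O(\hbar),x_2,\dots,x_d)$ by $g(\tilde x)^N=M(x)$. The solutions are then exactly the $\hbar$-adically convergent combinations of the operators (\ref{basis}), evaluated at $\tilde x$.}

\medskip
\emph{Proof.} (a) The series in (\ref{main}) is the classical Lagrange reversion series (see e.g. \cite{O}). We verify directly the property we need. In the following operator identities, functions act by multiplication. Let
\[
\mathcal L=1+\sum_{r\ge1}\frac{(-1)^r}{r!}\nabla^{r-1}E^r\nabla .
\]
Since $[\nabla,H]=1$, we have $[E\nabla,H]=E$, and for $r\ge2$
\[
[\nabla^{r-1}E^r\nabla,H]=(r-1)\nabla^{r-2}E^r\nabla+\nabla^{r-1}\circ E^r=r\,\nabla^{r-2}E^{r-1}\nabla\circ E .
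\]
Summing gives $[\mathcal L,H]=-\mathcal L\circ E$. Hence $\mathcal L\big((H+E)F\big)=H\,\mathcal LF$. As $H+E=\frac1N\sum_jH(x+u_j)$, applying $P(\partial_u)$ at $u=0$ gives (\ref{inf}).

Since $E^r=O(u^{2r})$, the $r$-th term of (\ref{main}) vanishes for $2r>\deg P$, and otherwise has order at most $\deg P-r$. If $H$ is linear, then $E=0$.

(b) We have $\nabla_ig=0$, so (\ref{basis}) are gauge operators. Let $B$ be a gauge operator of order $n$. Its principal symbol is a polynomial in the Hirota variables (dual to $u$) and in $\eta_1,\dots,\eta_d$ (dual to $v$). The linear part of $\Phi$ is $\sum H_iv_i$, so by Lemma 1 the symbol is annihilated by $\sum H_i\,\partial/\partial\eta_i$. It is therefore, in a unique way, a polynomial in the Hirota variables and in $\eta_i-(H_i/H_1)\eta_1$, $i\ge2$. The monomials in these $Nd-1$ quantities are the principal symbols of (\ref{basis}). Subtract the corresponding combination and use induction on $n$.

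(c) The lowest nonzero $\hbar$-coefficient of $B$ solves (\ref{gp}) at $\hbar=0$, so Lemma 1 gives the first claim. The substitution $x\mapsto\tilde x$ is an invertible series in $\hbar$ whose coefficients are differential operators. Applied to the output of $B$, it turns the multiplier $g^N$ into $M$. So we may take $M=g^N$. By (b), $B$ agrees modulo $\hbar$ with a finite combination of (\ref{basis}). Subtract it, divide by $\hbar$, and repeat. \hfill$\square$

\medskip
Now let $N=2$, $d=1$, $\partial=d/dx$ and $\nabla=(H')^{-1}\partial$. Put $I=-H''/H'$, which is the function $I_1$ of \cite{N}.

\medskip
\textbf{Thm.2} \emph{Where $H'\ne0$, the bilinear gauge operators have the basis}
\begin{equation}\label{bil}
\boxed{D^n_{(g)}=D^n+\sum_{1\le k\le n/2}\binom n{2k}\,\mathcal L_k\circ D^{n-2k}}\qquad(n\ge0),
\end{equation}
\begin{equation}
\mathcal L_k=\sum_{r=1}^k\frac{(-1)^r}{r!}\sum_{\substack{k_1+\dots+k_r=k\\ k_i\ge1}}\binom{2k}{2k_1,\dots,2k_r}\,\nabla^{r-1}\circ H^{(2k_1)}\cdots H^{(2k_r)}\,\nabla .
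\end{equation}
\emph{Here $\mathcal L_k=(2k-1)!!\,I^k\partial^k+$ lower terms, and $D^n_{(g)}(f_2,f_1)=(-1)^nD^n_{(g)}(f_1,f_2)$.}

\medskip
\emph{Proof.} Insert $F=\sum_n D^n(f_1,f_2)u^n/n!$ and $E=\sum_{k\ge1}H^{(2k)}u^{2k}/(2k)!$ in (\ref{main}). The leading term of $\mathcal L_k$ comes from $r=k$. \hfill$\square$

\medskip
For instance,
\[
\mathcal L_1=I\partial,\qquad \mathcal L_2=3I^2\partial^2+(I''+3II'-2I^3)\partial,\qquad \mathcal L_3=15I^3\partial^3+\dots
\]

We compare this with \cite{N}. The operator of even order $n$ is normalized there so that its values on $(f,1)$ and $(1,f)$ agree and equal $f^{(n)}$ plus odd derivatives of $f$. Since $D^k_{(g)}(f,1)=f^{(k)}+\dots$, triangular elimination in (\ref{bil}) shows that exactly one such operator $\widetilde D^n$ exists. Its coefficients are rational in the derivatives of $H$. In order $4$,
\[
\widetilde D^4=D^4_{(g)}-3I^2D^2_{(g)}=D^4+6I\,\partial D^2+I_2\,\partial D^0+12I^2f_1'f_2',\qquad I_2=I''+\tfrac32(I^2)'-5I^3 .
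\]
Two corrections appear in order $6$.
\begin{itemize}
\item We have $\widetilde D^6=D^6_{(g)}-45I^2D^4_{(g)}+b\,D^2_{(g)}$ for some function $b$. So the coefficient of $f'''$ in $\widetilde D^6(f,1)$ is
\[
15(I_2+3I^3)+15I^3-270I^3=15I_2-210I^3 .
\]
Contrary to \cite[Thm.1]{N}, this is not a constant multiple of $I_2$. For $H=x+\hbar x^2$ one has $I_2=0$ and $I\neq0$.
\item The operators $\partial^jD^l$ form a basis of all bilinear operators, and $D^k_{(g)}$ involves only those with $2j+l\le k$. Hence every gauge operator with principal part $D^n$ contains the term $3\binom n4I^2\,\partial^2D^{n-4}$. For $n\ge6$ this term is missing from the even formula of \cite[Thm.2]{N}, which therefore fails unless $H''=0$.
\end{itemize}

\section{Singular points of the gauge}

\subsection*{Morse points}

At a critical point of $H$ there is no field $\nabla$. For such a point $x_0$, put
\[
K(u)=\frac1{2N}\sum_j\operatorname{Hess}_{x_0}H(u_j,u_j).
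\]
Call $P$ \emph{harmonic at $x_0$} if $P(\partial_u)(K\phi)|_{u=0}=0$ for all polynomials $\phi(u)$. For $N=2$ this reads
\begin{equation}
\sum_{a,b}H_{ab}(x_0)\,\frac{\partial^2P}{\partial D_a\,\partial D_b}=0 .
\end{equation}

\textbf{Thm.3} \emph{Let $H$ be holomorphic on a Stein domain, for example a ball or $\mathbb C^d$, with only nondegenerate critical points. Let $P$ be homogeneous. A holomorphic gauge operator with principal part $P(D)$ exists on this domain if and only if $P$ is harmonic at every critical point.}

\medskip
\emph{Proof.} Let $n=\deg P$. At $x=x_0$ we have $\Phi=\frac12\operatorname{Hess}H(v,v)+K(u)+O(w^3)$. If $B$ exists and $\phi(u)$ is a form of degree $n-2$, then $0=B[\Phi\phi]=P(\partial_u)(K\phi)|_{u=0}$ at $x_0$. So the condition is necessary.

For the converse we first work near $x_0$. By the holomorphic Morse lemma, choose coordinates centred at $x_0$ in which $H=H(0)+x\cdot x$. In these coordinates
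\[
\Phi=2x\cdot v+v\cdot v+K(u),\qquad K(u)=\frac1N\sum_j u_j\cdot u_j .
\]
The change of coordinates acts on principal parts by applying its Jacobian matrix at $x$ to each $w_j$. So $P$ becomes a functional $P_x$ on forms of degree $n$, holomorphic in $x$, which kills all monomials containing $v$. It also kills all multiples of a quadratic form $K_x(u)\equiv K(u)\bmod\mathfrak m$, where $\mathfrak m=(x_1,\dots,x_d)$. Hence, for every form $\phi(u)$ of degree $n-2j$,
\begin{equation}\label{mj}
P_x[K^j\phi]=P_x[(K-K_x)^j\phi]\in\mathfrak m^j .
\end{equation}

Lift a homogeneous basis of $\mathbb C[u]/(K)$ to forms $\phi_i$. The products $v^\gamma K^l\phi_i$ are then a basis of $\mathbb C[u,v]$. Suppose $\deg\phi_i=n-2j$ with an integer $j\ge0$. The coefficients of $(x\cdot v)^j$ generate $\mathfrak m^j$. So by (\ref{mj}) there is a functional $b_i$ on polynomials in $v$, holomorphic in $x$ and supported in degree $j$, with
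\[
b_i[(-2x\cdot v)^j]=P_x[K^j\phi_i].
\]
For all other $i$ put $b_i=0$. Define
\begin{equation}\label{morse}
B[v^\gamma K^l\phi_i]=b_i\big[v^\gamma(-2x\cdot v-v\cdot v)^l\big].
\end{equation}
By construction, $B$ kills all multiples of $\Phi$.

The value (\ref{morse}) can be nonzero only if $|\gamma|+l\le j$. The argument has degree at least $n$ only if $|\gamma|+2l\ge2j$. Together these force $l=j$ and $\gamma=0$, and then the value is $P_x[K^j\phi_i]$. Thus $B$ has order $n$ and principal part $P_x$.

Near noncritical points, Thm.1 supplies a solution. Two local solutions differ by a gauge operator of order less than $n$. By Lemma 1, the sheaf of such operators is the kernel of a map between free sheaves of finite rank, so it is coherent. Its first cohomology vanishes by Cartan's Theorem B, and the local solutions can be corrected to a global one. \hfill$\square$

\subsection*{Pole orders in one variable}

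Let $N=2$ and $d=1$. At a Morse point no $D^n$ with $n\ge2$ is harmonic, so poles are unavoidable. Let $g$ be nonconstant and meromorphic near $x_0$. Define $\kappa(n)$ as the least $k$ such that some gauge operator, holomorphic at $x_0$, has principal part $(x-x_0)^kD^n$. Equivalently, $\kappa(n)$ is the least possible pole order of a gauge operator $D^n+\dots$. By induction on the order, one such holomorphic operator for each $n$ gives a basis of all gauge operators holomorphic at $x_0$.

\medskip
\textbf{Thm.4} \emph{(a) At a zero or pole of $g$, $\kappa(n)=\lfloor n/2\rfloor$.}

\emph{(b) Let $g(x_0)\ne0,\infty$, and let $g-g(x_0)$ vanish to order $m\ge2$. Then $\kappa$ depends only on $m$, and $\kappa(2j+1)=\kappa(2j)$. The difference $(1-\frac1m)n-\kappa(n)$ lies in $[0,m-1)$ and is eventually periodic in $n$.}

\emph{(c) In the situation of (b), the formula}
\begin{equation}\label{pole}
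\boxed{\kappa(2j)=\kappa(2j+1)=\Big\lfloor\frac{(m-1)(4j-m+3)}{2m}\Big\rfloor}
\end{equation}
\emph{holds for all $j\ge1$ if $m\le4$, and for all sufficiently large $j$ if $\gcd(m,6)=1$.}

\medskip
The proof uses the smooth projective curve $C$ with affine equation
\[
XY=1\quad\text{in case (a)},\qquad X^m+Y^m=2\quad\text{in cases (b), (c)}.
\]
Let $o=(1,1)$, and let $L$ be the divisor at infinity. Let $\nu(n)$ be the least degree of a polynomial in $X,Y$ whose restriction to $C$ vanishes at $o$ to order exactly $n$.

\medskip
\textbf{Lemma 2.} $\kappa(n)=n-\nu(n)$.

\medskip
\emph{Proof.} A change of local coordinate does not affect $\kappa$. So we may take $x_0=0$, and $g=x^r$ or $g=g(0)e^{x^m}$. Then $g(xX)g(xY)=g(x)^2$ on $C$. The function $t=(X-Y)/2$ is a local parameter at $o$, with $X=1+t+\dots$ and $Y=1-t+\dots$. Therefore
\[
T_i(f_1,f_2)=[t^i]\,f_1(xX)f_2(xY)
\]
is a gauge operator with principal part $x^iD^i/i!$. By Thm.2, every meromorphic gauge operator of order at most $n$ is $B=\sum_{i\le n}b_i(x)T_i$, with meromorphic $b_i=\sum_lb_{il}x^{-l}$. Put $\lambda_l=\sum_ib_{il}[t^i]$. Then
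\[
B(x^a,x^b)=\sum_lx^{a+b-l}\,\lambda_l(X^aY^b).
\]
By triangularity, $B$ is holomorphic if and only if these values are holomorphic for all $a,b\ge0$. This means that each $\lambda_l$ kills the polynomials of degree less than $l$.

By linear algebra, such a $\lambda_l$ with $b_{nl}\ne0$ exists if and only if none of these polynomials vanishes to order exactly $n$. That is, $l\le\nu(n)$. Since the conditions for different $l$ are independent, the largest possible pole order of $b_n$ is $\nu(n)$. The principal part of $B$ is $b_nx^nD^n/n!$. \hfill$\square$

\medskip
For the Fermat curve, $o$ is a Leopoldt point. Its Weierstrass weight was bounded below in \cite{T} by means of the involution $X\leftrightarrow Y$, which we use as well. The vanishing orders of cubics for $m=4$ are computed in \cite{Na}. Here we need polynomials of all large degrees.

Let $\pi:C\to\bar C$ be the quotient by the involution. Put $\bar o=\pi(o)$ and
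\[
\xi=[\pi_*L-m\bar o]\in\operatorname{Jac}\bar C .
\]

\textbf{Lemma 3.} \emph{If $m\ge5$ is prime to $6$, then $\mathbb Z\xi$ is Zariski dense in $\operatorname{Jac}\bar C$.}

\medskip
We prove this after the theorem. We also need the Skolem--Mahler--Lech theorem for abelian varieties, which Cutkosky and Srinivas \cite{CS} applied to linear series in the same way:
\begin{quote}
(SML) If $\xi$ is a point and $Z$ a Zariski closed subset of a complex abelian variety, then $\{k\geq0:k\xi\in Z\}$ is the union of a finite set and finitely many arithmetic progressions. It is finite if $\mathbb Z\xi$ is dense and $Z$ is a proper subset.
\end{quote}

\emph{Proof of Thm.4.} Symmetric polynomials are even in $t$. Antisymmetric polynomials are $t$ times symmetric ones of one lower degree. So $\nu(2j)$ can be computed from symmetric polynomials, and $\nu(2j+1)=\nu(2j)+1$. Hence $\kappa(2j+1)=\kappa(2j)$.

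(a) On $XY=1$, the symmetric polynomials of degree at most $k$ are the polynomials of degree at most $k$ in $X+Y-2$. This function vanishes to order $2$ at $o$, so $\nu(2j)=j$.

(b) Since $C$ is a smooth plane curve, the polynomials of degree at most $k$ restrict onto $H^0(C,kL)$. Hence
\begin{equation}\label{jump}
\nu(n)\le k\iff h^0(kL-no)>h^0(kL-(n+1)o).
\end{equation}
This fails if $km<n$. By Riemann--Roch it holds if $km\ge n+(m-1)(m-2)$. So
\[
0\le\nu(n)-\frac nm\le\frac{(m-1)^2}m<m-1 .
\]
Only finitely many values of $km-n$ remain undecided. For each of them, the step $(k,n)\mapsto(k+1,n+m)$ translates both classes in (\ref{jump}) by $[L-mo]$. The loci $h^0\ge r$ are closed, so (SML) gives eventual periodicity.

(c) The symmetric polynomials of degree at most $k$ restrict onto $H^0(\bar C,L_k)$, where $L_k=\lfloor\frac k2\pi_*L\rfloor$. Let $h_k$ be the dimension of this space. Counting monomials in $X+Y$ and $XY$ modulo the equation of $C$ gives
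\[
h_k=\Big\lfloor\frac{(k+2)^2}4\Big\rfloor-\Big\lfloor\frac{(k+2-m)^2}4\Big\rfloor\qquad(k\ge\max(0,m-3)).
\]
In this range $|4h_k-m(2k+4-m)|\le1$, and so
\begin{equation}\label{hk}
h_k>j\iff m(2k+4-m)\ge4j+3\iff k\ge\frac{4j+(m-1)(m-3)}{2m}.
\end{equation}

Put $\Lambda_k=L_k-h_k\bar o$. If $h^0(\Lambda_k)=0$, then the vanishing orders of $H^0(\bar C,L_k)$ at $\bar o$ are $0,1,\dots,h_k-1$. In that case $\nu(2j)\le k$ is equivalent to $h_k>j$. By (\ref{hk}) and Lemma 2, it suffices to prove $h^0(\Lambda_k)=0$ for all $k\ge1$ when $m\le4$, and for all large $k$ when $\gcd(m,6)=1$. Write $s=(X+Y)/2$.

For $m=2$ and $m=3$, the curve $\bar C$ is $s^2+t^2=1$ or $s^3+3st^2=1$, in the coordinates $(s,t^2)$. It is rational, so $\deg\Lambda_k=-1$.

For $m=4$ put $y=t^2+3s^2$. Then $\bar C$ is the genus one curve $y^2=8s^4+1$, with $\bar o=(1,3)$. The map $(U,V)=(8s^2,8sy)$ to the curve $V^2=U^3+8U$ sends $\xi$ to $-4\cdot(8,24)$. This point has infinite order by the Nagell--Lutz theorem, since $24^2\nmid4\cdot8^3$. The involution has no fixed point on $L$, and $h_k=2k$. So $2[\Lambda_k]=k\xi\ne0$, and the degree zero class $\Lambda_k$ has no sections.

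Let $\gcd(m,6)=1$. For large $k$, Riemann--Roch gives $\deg\Lambda_k=\operatorname{genus}(\bar C)-1$. Also $[\Lambda_{k+2}]=[\Lambda_k]+\xi$. The effective classes of this degree form the theta divisor, a proper closed subset. By Lemma 3 and (SML), it contains $[\Lambda_k]$ for only finitely many $k$. \hfill$\square$

\medskip
\emph{Proof of Lemma 3.} Write $C$ as $X^m+Y^m=2Z^m$ over $\mathbb Q$. Put $J=\operatorname{Jac}C$, $J^+=\pi^*\operatorname{Jac}\bar C$ and $\zeta=e^{2\pi i/m}$. Let $A\subset J^+$ be the identity component of the Zariski closure of the group generated by $\pi^*\xi=2[L-mo]$. It is defined over $\mathbb Q$. Since $\pi^*$ has finite kernel, we must show $A=J^+$. Suppose $A\ne J^+$.

\smallskip
\emph{Step 1: $A$ is stable under $\rho:Z\mapsto\zeta Z$.} The map $Z\mapsto2^{1/m}Z$ identifies $C$ with $X^m+Y^m=Z^m$. The latter curve has good reduction at $2$, so the inertia group at $2$ fixes the $3$-power torsion of its Jacobian. An inertia element sending $2^{1/m}$ to $\zeta2^{1/m}$ therefore acts on the $3$-power torsion of $J$ as $\rho^{-1}$. It preserves the $3$-power torsion of $A$, which is dense in $A$. So $\rho A=A$.

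\smallskip
\emph{Step 2: a torsion point on a cyclic quotient.} The group $\mu_m^2$ acts on $C$ by scaling $X$ and $Y$. The space $H^1(C,\mathbb Q(\zeta))$ is the sum of eigenlines $V_{a,b}$, where $a,b,a+b\ne0$ in $\mathbb Z/m$. The holomorphic ones are spanned, in affine coordinates, by $X^{a-1}Y^{b-m}dX$ with $a,b\ge1$ and $a+b<m$. The others are their complex conjugates. The involution exchanges $V_{a,b}$ and $V_{b,a}$, and acts by $-1$ on $V_{a,a}$. So $H^1(J^+,\mathbb Q(\zeta))$ is a sum of lines indexed by the unordered pairs $\{a,b\}$ with $a\ne b$.

The kernel of restriction from $J^+$ to $A$ is a nonzero rational Hodge substructure. Over $\mathbb Q(\zeta)$ it is stable under $\rho$, under the projector to $H^{1,0}$, and under the Galois conjugates of this projector. These operators are diagonal with respect to our lines. We claim that they separate the lines.

Indeed, suppose they agree on $\{a,b\}$ and $\{a',b'\}$. Then $a+b=a'+b'$, and $V_{ra,rb}$ and $V_{ra',rb'}$ have the same Hodge type for all units $r$. So $(a_0,\dots,a_3)=(a,b,-a',-b')$ satisfies $\sum_i\langle ra_i/m\rangle=2$ for all units $r$, where $\langle\cdot\rangle$ is the fractional part. Shioda \cite[Thm.~6]{S} proved that for $\gcd(m,6)=1$ every such quadruple of nonzero residues has $a_0+a_i=0$ for some $i>0$. Thus $\{a,b\}=\{a',b'\}$.

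It follows that for some character $\chi=(a,b)$ with $a\ne b$, the line $V_{a,b}$ and all its conjugates restrict to zero on $A$. Let $m'$ be the order of $\chi$, and let $C_\chi=C/\ker\chi$. This is a cyclic cover of the line $z=X^m/(2Z^m)$, with group $\langle\gamma\rangle$ of order $m'$, branched exactly over $0,1,\infty$. Its cohomology contains the conjugates of $V_{a,b}$, so its genus is at least $\varphi(m')/2$. The image $o'$ of $o$ lies over $z=1/2$. Put
\[
\Pi=\prod_{p\mid m',\ p\text{ prime}}(1-\gamma^{m'/p}).
\]
Let $\psi:J\to\operatorname{Jac}C_\chi$ be the push-forward followed by $\Pi$. Since $\Pi$ kills every nonfaithful character of $\langle\gamma\rangle$, the image of $\psi^*$ on $H^1$ lies in the sum of the conjugates of $V_{a,b}$. Hence $\psi(A)=0$. The divisor $L$ is $\mu_m^2$-invariant, so $\Pi$ kills its push-forward. Therefore $\theta=[\Pi o']$ is a torsion point. It is defined over $\mathbb Q(\zeta)$.

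\smallskip
\emph{Step 3: $2\theta=0$.} (The plan of bounding the torsion and then excluding it geometrically is that of Gross and Rohrlich \cite{GR}.) Work over $\mathbb Q(\zeta,2^{1/m})$, where $J$ and its quotient $\operatorname{Jac}C_\chi$ have good reduction above $2$. On the model of Step 1, $o$ becomes $(1:1:2^{1/m})$. It has the same reduction as $c=(1:-1:0)$. The point $c$ is fixed by $\rho$, and $\chi(\rho)\ne1$. So the image of $c$ is fixed by some $\gamma^{m'/p}$, and is killed by $\Pi$. Thus $\theta=\psi[o-c]$ reduces to zero, and its order is a power of $2$.

Now take a prime $\ell$ with $\ell\equiv-1\pmod m$ and $\ell\equiv1\pmod4$. The residue fields of $\mathbb Q(\zeta)$ above $\ell$ are $\mathbb F_{\ell^2}$. Since $2$ is an $m$-th power in $\mathbb F_\ell$, the reduction of $C$ is covered by the Hermitian curve $X^{\ell+1}+Y^{\ell+1}=Z^{\ell+1}$. That curve is maximal over $\mathbb F_{\ell^2}$, so the $\mathbb F_{\ell^2}$-Frobenius acts as $-\ell$ on its Jacobian and on every quotient. Hence $\ell+1$ kills the reduction of $\theta$. Reduction at $\ell$ is injective on $2$-power torsion, and $\ell+1\equiv2\pmod4$. So $2\theta=0$.

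\smallskip
\emph{Step 4: a contradiction.} Let $\omega$ be the number of primes dividing $m'$. By Step 3 there is a function $f$ on $C_\chi$ with divisor $2\Pi o'$. Its degree is $\tau=2^\omega$. Put $\tilde f=f\circ\prod_{p\mid m'}\gamma^{m'/p}$. The supports of the divisors of $f$ and $\tilde f$ meet only in $o'$, where $f$ has a double zero. So $o'$ is the only place of $\mathcal F=\mathbb C(C_\chi)$ above its restriction to $\mathcal F_0=\mathbb C(f,\tilde f)$, and its ramification index is at most $2$. Hence $[\mathcal F:\mathcal F_0]\le2$.

Castelnuovo's inequality \cite{St} states that a function field generated by two subfields, of indices $n_1,n_2$ and genera $g_1,g_2$, has genus at most $n_1g_1+n_2g_2+(n_1-1)(n_2-1)$. If $\mathcal F_0=\mathcal F$, it bounds the genus of $C_\chi$ by $(\tau-1)^2$. If $\mathcal F_0$ has index $2$ and misses some $f\circ\gamma^i$, two applications give the bound
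\[
2(\tau/2-1)^2+\tau-1\le(\tau-1)^2 .
\]
Both cases are impossible, because $m'$ is prime to $6$ and so
\[
\varphi(m')/2\ge2\cdot6^{\omega-1}>(2^\omega-1)^2 .
\]

Thus $\mathcal F_0$ has index $2$ and is generated by all the $f\circ\gamma^i$. The corresponding involution of $C_\chi$ commutes with $\gamma$ and fixes $o'$. Since $m'$ is odd, it induces a nontrivial involution of the $z$-line. This permutes $0,1,\infty$ and fixes $1/2$, so it is $z\mapsto1-z$. As its lift commutes with $\gamma$, the local monodromies at $0$ and $1$ are equal. These are $\zeta^a$ and $\zeta^b$, which contradicts $a\ne b$. \hfill$\square$

\section{Speculations}

The last example of \cite{N} is the Hurwitz function $g=e^{\hbar\hat W_0}e^{p_1}$, where $\hat W_0$ is the cut-and-join operator. In the times $x_k=p_k/k$ we have $H=x_1+O(\hbar)$. So (\ref{main}), with $\nabla=H_1^{-1}\partial_1$, deforms every Hirota operator of the KP hierarchy to all orders in $\hbar$. For $P=D_1^4+3D_2^2-4D_1D_3$ only the terms $r\le2$ contribute. Using $P(D)(g,g)=2g^2\big(P(\partial)H+6H_{11}^2\big)$, we get
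\begin{equation}
P_{(g)}=P(D)-6H_{11}\nabla D_1^2+3(\nabla+2)\circ H_{11}^2\nabla D^0-\frac{P(D)(g,g)}{2g^2}\,\nabla D^0 .
\end{equation}
The Hurwitz function is a KP tau-function \cite{Ok}, so for it the last term drops out. Multiplication by $g$ is a symmetry of the equation $P_{(g)}(f,f)=0$. We do not claim that this equation is integrable.

Two questions about Thm.4 are left open. Our proof gives no explicit threshold for $j$ in (\ref{pole}) when $m\ge5$. For $m\ge6$ not prime to $6$ we have only part (b), and we do not know whether the periodic term is the one predicted by (\ref{pole}).

\end{document}
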